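# The minimax risk of predicting a hidden Markov model at every sample size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to universal constants, the minimax Kullback–Leibler risk of predicting the next symbol of a stationary hidden Markov model with $k$ states and $\ell$ symbols from $n$ observations, for all $n\ge1$ and $k,\ell\ge2$. We also determine the minimax redundancy and regret. The upper bound of Han, Jiang and Wu, known to be tight when $\ell\ge k$ or $n\ge k^C$, is not tight in general: for $\ell<k$, the transition matrix sees an effective sample size of only $n\log\ell/\log k$. For $\ell=k^{o(1)}$ and $n=k^{\gamma+o(1)}$ with $1\le\gamma\le2$, we show that the risk is $(2-\gamma+o(1))\log\ell$. In particular, binary hidden Markov models can be predicted consistently from fewer samples than they have parameters.

## 1. Introduction

A stationary hidden Markov model (HMM) is a triple $\theta=(\pi,M,T)$. Here $M$ is a $k\times k$ stochastic matrix, $\pi$ is a stationary distribution of $M$, and $T$ is a $k\times\ell$ stochastic matrix. The hidden chain $(Z_t)$ starts from $\pi$ and moves according to $M$. Given the chain, the symbols $X_t\sim T(Z_t,\cdot)$ are independent. Write $P_\theta^n$ for the law of $X^n=(X_1,\dots,X_n)$, and define

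$$
\begin{aligned}
\mathrm{Risk}(n,k,\ell)&=\inf_{\widehat P}\sup_\theta\ \mathbb E_\theta\,\mathrm{KL}\big(P_\theta(X_{n+1}\in\cdot\mid X^n)\,\big\|\,\widehat P(\cdot\mid X^n)\big),\\
\mathrm{Red}(n,k,\ell)&=\inf_Q\sup_\theta\ \mathrm{KL}(P^n_\theta\|Q),\\
\mathrm{Reg}(n,k,\ell)&=\inf_Q\sup_\theta\max_{x\in[\ell]^n}\log\frac{P_\theta^n(x)}{Q(x)}.
\end{aligned}
$$

These are the minimax prediction risk, redundancy and regret. Clearly $\mathrm{Red}\le\mathrm{Reg}$. Logarithms are natural. The constants $c,C$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, are universal.

### Previous results

The best previous bounds are those of Han, Jiang and Wu [7, Theorem 1]. For $n\ge Ck(k+\ell)$ they prove

$$
\mathrm{Risk}(n,k,\ell)\lesssim \frac{k\ell}{n}\log\frac{n}{k\ell}+\frac{k^2}{n}\log\frac n{k^2},\tag{1}
$$

with a predictor computable in time $n^{O(k^2+k\ell)}$. They give a matching lower bound when $\ell\ge k$, and when $n\ge k^C$ for a large constant $C$. This leaves open the range $\ell<k$, $n<k^C$, as well as sample sizes below the number of parameters.

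Earlier, Abe and Warmuth [1] obtained sample bounds for training probabilistic automata that are nearly linear in the number of parameters. For fully observed Markov chains with $3\le k\lesssim\sqrt n$, Han, Jana and Wu [6] showed that the risk has order $\frac{k^2}{n}\log\frac n{k^2}$. Chen and Ma [4] recently settled the computational question of [7] for renewal processes. I know of no later improvement of the HMM bounds, although I have not seen the 2026 survey manuscript cited in [4].

### New results

For $a,b>0$ let
$$\Phi(a,b)=a\log(1+b/a)+b\log(1+a/b).$$
This function is symmetric, and $\Phi(a,b)\asymp a\log(1+b/a)$ when $a\le b$. Put

$$
m=n\min\Big\{1,\frac{\log\ell}{\log k}\Big\},\qquad
\Psi=\Psi(n,k,\ell)=\min\big\{n\log\ell,\ \Phi(k\ell,n)+\Phi(k^2,m)\big\}.
$$

**Theorem 1.** *For all $n\ge1$ and $k,\ell\ge2$,*
$$n\,\mathrm{Risk}(n,k,\ell)\asymp\mathrm{Red}(n,k,\ell)\asymp\mathrm{Reg}(n,k,\ell)\asymp\Psi(n,k,\ell).$$
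*A predictor with risk $O(\Psi/n)$ can be computed deterministically in time $(n+1)^{O(k^2+k\ell)}$.*

**Theorem 2.** *Let $k\to\infty$, with $\ell\ge2$, $\log\ell=o(\log k)$ and $\log n/\log k\to\gamma\in(0,\infty)$. Then*
$$\lim\frac{\mathrm{Risk}(n,k,\ell)}{\log\ell}=\lim\frac{\mathrm{Red}(n,k,\ell)}{n\log\ell}=\min\{1,(2-\gamma)_+\}.$$

For binary observations, Theorem 1 reads

$$
\mathrm{Risk}(n,k,2)\asymp
\begin{cases}
\min\Big\{1,\ \dfrac1{\log k}\log\Big(1+\dfrac{k^2\log k}{n}\Big)\Big\},& n\le k^2\log k,\\[2ex]
\dfrac{k^2}{n}\log\Big(1+\dfrac{n}{k^2\log k}\Big),& n\ge k^2\log k.
\end{cases}
$$

Thus both sides of the theorem of [7] are improved.

- At $n=Ck^2$, the bound (1) is a constant, whereas the true risk has order $\log\log k/\log k$. As $k\to\infty$, the binary risk tends to zero exactly when $n\ge k^{2-o(1)}$.
- The bound (1) is already tight for $n\ge k^2(\log k)^{1+\varepsilon}$, with constants depending on $\varepsilon$. Previously this was known only for $n\ge k^C$.

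### Method

The main new step is Proposition 5: all laws $P^n_\theta$ lie exponentially close to one linear subspace of small dimension. We cover the normalized transition matrices by a small number of cells of diameter $k^{-c}$ in operator norm. Within a cell, the likelihood is nearly a polynomial of degree $O(m)$, although its exact degree has order $n$. Counting monomials then gives the term $\Phi(k^2,m)$.

The lower bounds use explicit automata in place of the tensor decompositions of [7]. Borrowed ideas are credited where they are used.

## 2. Preliminaries

Vector norms are Euclidean. For matrices, $\|\cdot\|$ is the operator norm.

**The function $\Phi$.** It increases in each argument and satisfies $\Phi(\lambda a,\lambda b)=\lambda\Phi(a,b)$. Hence changing its arguments by constant factors changes its value by at most a constant factor. Also,

$$
a\log(1+b/a)\le\Phi(a,b)\le a\log(1+b/a)+a,\qquad \log\binom{a+b}{a}\le\Phi(a,b),\tag{2}
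$$

the last inequality being for positive integers.

**Bayes bounds.** The redundancy–capacity theorem (see [8]) states that

$$\mathrm{Red}(n,k,\ell)=\sup I(\theta;X^n),\tag{3}$$

where the supremum is over priors on $\theta$. Finitely supported priors suffice. Since the posterior predictive distribution minimizes the Bayes risk, every prior also satisfies

$$\mathrm{Risk}(n,k,\ell)\ge H(X_{n+1}\mid X^n)-H(X_{n+1}\mid X^n,\theta).\tag{4}$$

**From compression to prediction.** Write $H_\theta$ for entropy under a fixed model, and $\rho_\theta$ for the entropy rate of $(X_t)$. Part (a) below is classical. Part (b) is [7, Propositions 1 and 2].

**Lemma 3.** *(a) For every $t\ge1$,*
$$\rho_\theta\le H_\theta(X_t\mid X^{t-1})\le \frac{H_\theta(X^t)}t\le\rho_\theta+\frac{\log k}{t}.$$

*(b) Let $Q$ be a positive distribution on $[\ell]^{n+1}$. Under $\theta$, the predictor*
$$\widehat P(\cdot\mid x^n)=\frac1n\sum_{t=1}^nQ_{X_{t+1}\mid X^t}(\cdot\mid x_{n-t+1}^n)$$
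*has risk at most $\big(\mathrm{KL}(P_\theta^{n+1}\|Q)+\log k\big)/n$. In particular,*
$$n\,\mathrm{Risk}(n,k,\ell)\le\mathrm{Red}(n+1,k,\ell)+\log k.\tag{5}$$

*Proof.* (a) By stationarity, $H_\theta(X_t\mid X^{t-1})$ decreases to $\rho_\theta$. This gives the first two inequalities. In the two-sided stationary extension, the Markov property gives
$$H_\theta(X_i\mid X^{i-1},Z_1)=H_\theta(X_i\mid X_{-\infty}^{i-1},Z_1)\le\rho_\theta.$$
Hence $H_\theta(X^t)\le H_\theta(Z_1)+H_\theta(X^t\mid Z_1)\le\log k+t\rho_\theta$.

(b) By convexity and stationarity, the expected logarithmic loss of $\widehat P$ is at most
$$\frac1n\sum_{t=1}^n\mathbb E_\theta[-\log Q(X_{t+1}\mid X^t)]\le\frac{\mathrm{KL}(P_\theta^{n+1}\|Q)+H_\theta(X^{n+1})-H_\theta(X_1)}n.$$
By (a), $H_\theta(X^{n+1})-H_\theta(X_1)\le n\rho_\theta+\log k$. Now subtract $H_\theta(X_{n+1}\mid X^n)\ge\rho_\theta$. ∎

## 3. HMM laws lie near a small subspace

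We use the matrix Bernstein inequality [10, Theorem 1.6]. Let $W_i$ be finitely many independent, mean-zero, real $k\times k$ matrices with $\|W_i\|\le b$. If both $\|\sum\mathbb EW_iW_i^\top\|$ and $\|\sum\mathbb EW_i^\top W_i\|$ are at most $v$, then

$$\mathbb P\Big(\Big\|\sum W_i\Big\|\ge t\Big)\le2k\exp\Big(-\frac{t^2/2}{v+bt/3}\Big).$$

The next proof uses random rounding, in the spirit of Achlioptas and McSherry [2].

**Lemma 4.** *Let $k\ge2$ and $0<\delta\le1$. The set of entrywise nonnegative $k\times k$ matrices $B$ with $\|B\|\le1$ can be partitioned into at most $\exp(Ck\delta^{-2}\log^2k)$ sets of diameter at most $\delta$ in operator norm.*

*Proof.* Let $a=B\mathbf 1$ and $b=B^\top\mathbf 1$ be the vectors of row and column sums. Then $\|a\|^2$, $\|b\|^2$ and $\sum_{ij}B_{ij}$ are all at most $k$. Put $w_{ij}=\lfloor a_i\rfloor+\lfloor b_j\rfloor+1$. Then
$$w_{ij}\ge\max\{1,a_i,b_j\},\qquad \sum_{ij}w_{ij}B_{ij}\le3k.$$

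Let $s=\lceil10\delta^{-2}\log(8k)\rceil$. Round each number $sw_{ij}B_{ij}$ to an adjacent integer $R_{ij}$, independently and without bias. Set $\widehat B_{ij}=R_{ij}/(sw_{ij})$. Then
$$|\widehat B_{ij}-B_{ij}|\le\frac1s,\qquad \operatorname{Var}\widehat B_{ij}\le\frac{B_{ij}}{sw_{ij}}.$$
The variances in any row or column therefore sum to at most $1/s$. Applying the matrix Bernstein inequality to the matrices $(\widehat B_{ij}-B_{ij})e_ie_j^\top$ gives
$$\mathbb P(\|\widehat B-B\|\ge\delta/2)\le2ke^{-s\delta^2/10}\le1/4.$$
By Markov's inequality, $\mathbb P(\sum R_{ij}>6ks)\le1/2$. So some outcome has both $\|\widehat B-B\|\le\delta/2$ and $\sum R_{ij}\le6ks$.

Such a matrix $\widehat B$ is determined by the integers $\lfloor a_i\rfloor$, $\lfloor b_j\rfloor$ and $R_{ij}$. There are at most $(k+1)^{2k}(k^2+1)^{6ks}$ choices for these. Choose one $\widehat B$ for each $B$, and partition according to this choice. ∎

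We regard $P_\theta^n$ as a vector in $\mathbb R^{[\ell]^n}$.

**Proposition 5.** *Let $0<\delta\le1$, let $d\ge1$ be an integer, and put $p=k^2+k\ell+k$. There is a subspace $V\subseteq\mathbb R^{[\ell]^n}$ such that*

$$\log\dim V\le Ck\delta^{-2}\log^2k+k\ell\log\frac{2\ell}{\delta}+\Phi(p,d+1)\tag{6}$$

*and, for every $\theta$,*

$$\operatorname{dist}(P_\theta^n,V)\le\binom{2n}{d}\delta^d.\tag{7}$$

*Proof.* **Normalization.** Let $u_i=\sqrt{\pi_i}$, so that $\|u\|=1$. Let $B_{ij}=\sqrt{\pi_i/\pi_j}\,M_{ij}$ if $\pi_i,\pi_j>0$, and $B_{ij}=0$ otherwise. The probability distribution $(\pi_iM_{ij})_{ij}$ has both marginals equal to $\pi$. By Cauchy–Schwarz,
$$|f^\top Bg|\le\sum_{i,j\in\operatorname{supp}\pi}\pi_iM_{ij}\frac{|f_i|}{\sqrt{\pi_i}}\frac{|g_j|}{\sqrt{\pi_j}}\le\|f\|\,\|g\|.$$
Thus $\|B\|\le1$.

For $y\in[\ell]$ let $\Lambda_y=\operatorname{diag}(T_{1y},\dots,T_{ky})$. Summing over hidden paths $z_0,\dots,z_n$ in the support of $\pi$ gives

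$$P_\theta^n(x)=u^\top B\Lambda_{x_1}B\Lambda_{x_2}\cdots B\Lambda_{x_n}u.\tag{8}$$

**Cells.** Split $[0,1]$ into at most $2\ell/\delta$ intervals of length at most $\delta/\ell$. Partition the models into cells according to the part of Lemma 4 containing $B$ and the intervals containing the entries of $T$. The logarithm of the number of cells is at most the sum of the first two terms in (6).

In each nonempty cell fix a base model, with matrices $B^0$ and $\Lambda_y^0$. For every model in that cell and every vector $v$,

$$
\begin{aligned}
\|Bv\|^2&\le\|v\|^2,& \|(B-B^0)v\|^2&\le\delta^2\|v\|^2,\\
\sum_y\|\Lambda_yv\|^2&\le\|v\|^2,& \sum_y\|(\Lambda_y-\Lambda^0_y)v\|^2&\le\delta^2\|v\|^2.
\end{aligned}\tag{9}
$$

The inequalities on the left also hold for the base model.

Consider a version of (8) in which each of the $2n$ matrix factors is the actual factor, the base factor, or their difference. If exactly $d$ factors are differences, the resulting function of $x$ has Euclidean norm at most $\delta^d$. To see this, use $|u^\top v|\le\|v\|$ and then apply (9) to the factors from left to right, summing over $x_1,x_2,\dots$ in turn.

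**Truncation.** Write each factor in (8) as base plus difference, and expand. Let $F_\theta$ be the sum of the terms with fewer than $d$ differences.

Group the other terms by the positions of their first $d$ differences. The sum of a group is a single product: it has differences at those $d$ positions, base factors at the other positions before the last of them, and actual factors afterwards. There are $\binom{2n}d$ groups, so
$$\|P_\theta^n-F_\theta\|\le\binom{2n}d\delta^d.$$

On a fixed cell, $F_\theta$ is a polynomial of degree at most $d+1$ in the $p$ entries of $(u,B,T)$. Its coefficients are vectors in $\mathbb R^{[\ell]^n}$ that depend only on the cell. There are at most $\binom{p+d+1}{p}$ of them. Let $V$ be the span of all coefficients over all cells. Then (7) holds, and (2) gives (6). ∎

**Corollary 6.** *There is a subspace $V$ with $\log\dim V\lesssim\Psi$ such that $\operatorname{dist}(P_\theta^n,V)\le\ell^{-2n}/4$ for every $\theta$.*

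*Proof.* The whole space has log-dimension $n\log\ell$. It therefore suffices to obtain
$$\log\dim V\lesssim\Phi(k\ell,n)+\Phi(k^2,m).$$

*Case 1: $\ell\ge k^{1/4}$.* Here $m\ge n/4$. The vector $P^n_\theta$ is linear in $\pi$, and is a polynomial of degree at most $n$ in each of $M$ and $T$. The span of its coefficients contains every $P_\theta^n$ and has log-dimension at most
$$\log k+\Phi(k^2,n)+\Phi(k\ell,n).$$
This suffices, because $\log k\le\Phi(k\ell,n)$ and $\Phi(k^2,n)\le4\Phi(k^2,m)$.

In the remaining cases $\ell<k^{1/4}$, and so $m\log k=n\log\ell$.

*Case 2: $n\le k^{7/4}$.* Here $\Phi(k^2,m)\ge m\log(k^2/m)\ge\frac14n\log\ell$. Take the whole space.

*Case 3: $n>k^{7/4}$.* Apply Proposition 5 with $\delta=k^{-1/4}$ and $d=\lceil24m\rceil$. The distance is at most
$$4^nk^{-6m}=4^n\ell^{-6n}\le\ell^{-2n}/4.$$
Since $p\le3k^2$ and $d+1\le26m$, the last term in (6) is at most $26\,\Phi(k^2,m)$. The first two terms are $O(k^{3/2}\log^2k)$. They are also $O(\Phi(k^2,m))$, because
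$$\Phi(k^2,m)\gtrsim\min\{k^2,m\}\gtrsim k^{7/4}/\log k.\qquad∎$$

## 4. The upper bounds in Theorem 1

If $k\ge n$, then $\Phi(k\ell,n)\ge n\log(1+\ell)$, so $\Psi=n\log\ell$. Hence, for $k>n+1$, the uniform distribution attains all the upper bounds. The lower bounds for $k>n+1$ follow from those for $k=n+1$, since the model class grows with $k$.

**In Sections 4 and 5 we therefore assume $k\le n+1$.** Then

$$\log k\le\log(n+1)\le\Psi.\tag{10}$$

The next lemma turns approximate dimension into a small mixture. It is a regularized form of the barycentric spanner construction of Awerbuch and Kleinberg [3].

**Lemma 7.** *Let $\mathcal G$ be a finite set of probability vectors on a finite set $\Omega$, and put $\varepsilon=1/|\Omega|$. Suppose all of them lie within distance $\varepsilon^2/4$ of a subspace of dimension $N\ge1$. Then there is $\mathcal S\subseteq\mathcal G$ with $|\mathcal S|<2N$ such that the distribution*
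$$Q(x)=\frac{\varepsilon+\sum_{P\in\mathcal S}P(x)}{|\mathcal S|+1}$$
*satisfies $P\le3NQ$ pointwise for every $P\in\mathcal G$. The set $\mathcal S$ can be found by evaluating $\operatorname{poly}(|\mathcal G|,\log|\Omega|)$ principal minors of the Gram matrix of $\mathcal G$.*

*Proof.* Let
$$f(\mathcal S)=\varepsilon^{-2|\mathcal S|}\det\operatorname{Gram}(\mathcal S),\qquad f(\varnothing)=1.$$
Start with $\mathcal S=\varnothing$. As long as adding or exchanging one element more than doubles $f$, do so. Probability vectors have norm at most 1, so Hadamard's inequality gives $f\le\varepsilon^{-2|\mathcal G|}$. The procedure therefore stops after at most $2|\mathcal G|\log_2|\Omega|$ moves. The final set $\mathcal S=\{P_1,\dots,P_s\}$ has $f(\mathcal S)\ge1$.

For $P\in\mathcal G\setminus\mathcal S$, write $P=\sum_ic_iP_i+r$, with $r$ orthogonal to every $P_i$. Adding $P$ multiplies $f$ by $\|r\|^2/\varepsilon^2$. Exchanging $P_i$ for $P$ multiplies $f$ by at least $c_i^2$. Hence $\|r\|\le\sqrt2\,\varepsilon$ and $|c_i|\le\sqrt2$. It follows that
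$$P\le\sqrt2\,(s+1)Q.$$
This inequality is trivial for $P\in\mathcal S$.

It remains to show that $s<2N$. Suppose $s\ge2N$, and let $\lambda_1\ge\dots\ge\lambda_s$ be the eigenvalues of $\operatorname{Gram}(\mathcal S)$. Their sum is at most $s$. By the Eckart–Young theorem, $\sum_{i>N}\lambda_i\le s\varepsilon^4/16$. Apply the AM–GM inequality separately to the first $N$ eigenvalues and to the others:
$$\det\operatorname{Gram}(\mathcal S)\le(s/N)^N(\varepsilon^4/8)^{s-N}\le e^s(\varepsilon^4/8)^{s/2}<\varepsilon^{2s}.$$
This contradicts $f(\mathcal S)\ge1$. ∎

**Regret and redundancy.** Consider the models $\theta'=(\pi',M',T')$ in which the entries of $M'$ are positive multiples of $1/((n+1)k)$ and the entries of $T'$ are positive multiples of $1/((n+1)\ell)$. The stationary distribution $\pi'$ is unique, and each of its entries is at least $1/((n+1)k)$. Let $\mathcal G$ be the set of their laws $P^n_{\theta'}$. Counting compositions row by row gives
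$$|\mathcal G|\le(e(n+1))^{k^2+k\ell}.$$

Given any $\theta$, the integers $\lfloor nkM_{ij}\rfloor+1$ sum to at most $(n+1)k$ in each row. So some grid matrix satisfies $M'\ge\frac n{n+1}M$ entrywise. Likewise, some grid matrix satisfies $T'\ge\frac n{n+1}T$. Comparing path probabilities gives
$$P_\theta^n\le e^2(n+1)k\,P_{\theta'}^n.$$

By Corollary 6, Lemma 7 applies to $\mathcal G$ with $\log N\lesssim\Psi$. Using (10), we conclude that
$$\mathrm{Red}\le\mathrm{Reg}\le\log\big(3e^2(n+1)kN\big)\lesssim\Psi.$$

**Prediction.** Construct $Q$ in this way for length $n+1$, and apply Lemma 3(b). Since $\Psi(n+1,k,\ell)\le2\Psi(n,k,\ell)$, the resulting predictor has risk $O(\Psi/n)$.

**Running time.** The algorithm of Lemma 7 needs only inner products, and never constructs $V$. For two models,
$$\langle P^n_\theta,P^n_{\theta'}\rangle=(\pi\otimes\pi')^\top\Big(\sum_{y=1}^\ell (M\Lambda_y)\otimes(M'\Lambda'_y)\Big)^n\mathbf 1.$$
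For grid models this is a rational number computable in time $\operatorname{poly}(n,k,\ell)$. The marginals of each component of $Q$ are also matrix products. The total bit complexity is therefore
$$\operatorname{poly}(|\mathcal G|,n,k,\ell)=(n+1)^{O(k^2+k\ell)}.$$

## 5. The lower bounds in Theorem 1

We use the following observation several times: if a quantity is at least $ca-Cb$ and also at least $cb$, then it is $\gtrsim a$.

### 5.1 Redundancy

Bounds of the following kind are classical; see [5]. We include a proof that is uniform in both parameters.

**Lemma 8.** *For integers $D\ge2$ and $q\ge1$, there is a prior on positive probability vectors $w$ on $[D]$ such that i.i.d. samples $Y_1,\dots,Y_q$ from $w$ satisfy $I(w;Y^q)\gtrsim\Phi(D,q)$.*

*Proof.* Let $\psi$ be the digamma function and put $g(a)=a(\psi(a+1)-\log a)$. The standard bounds $\log(a+\frac12)\le\psi(a+1)\le\log a+\frac1{2a}$ give
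$$a\log\Big(1+\frac1{2a}\Big)\le g(a)\le\frac12.$$
The left side increases with $a$.

If $w\sim\operatorname{Dirichlet}(a_1,\dots,a_D)$ and $A=\sum_i a_i$, then
$$\mathbb E[w_i\log w_i]=\frac{a_i}A\big(\psi(a_i+1)-\psi(A+1)\big).$$
Consequently
$$\mathbb E\,\mathrm{KL}(w\|\mathbb Ew)=\frac{\sum_ig(a_i)-g(A)}A.$$

Let $s=\min\{D,2q\}$, and use the Dirichlet prior with all parameters equal to $s/D$. Put $b=s\log(1+D/(2s))$, and note that $b\ge2\log(3/2)>3/4$. After $t$ observations, the posterior parameters are at least $s/D$ and sum to $s+t$. Hence
$$I(w;Y_{t+1}\mid Y^t)\ge\frac{b-1/2}{s+t}\ge\frac b{3(s+t)}.$$
Summing over $0\le t<q$ gives $I(w;Y^q)\ge\frac b3\log(1+q/s)$.

This is $\gtrsim D\log(1+q/D)$ if $D\le2q$, and $\gtrsim q\log(1+D/q)$ otherwise. In both cases it is $\gtrsim\Phi(D,q)$, by (2). ∎

The next bound leaves one state unused. That state is needed in Section 5.2.

**Proposition 9.** *If $2\le k\le n+1$ and $\ell\ge2$, then*
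$$\mathrm{Red}(n,k-1,\ell)\gtrsim\Phi(k\ell,n)+\Phi(k^2,m).$$

*Proof.* Put $\kappa=k-1$. One-state models are i.i.d., so (3) and Lemma 8 give
$$\mathrm{Red}(n,\kappa,\ell)\gtrsim\Phi(\ell,n)\ge\log(n+1).$$
It therefore suffices to obtain each of the two terms up to an additive error $O(\log(n+1))$. We use the inequality $I(\theta;X^n)\ge I(\theta;X^n\mid J)-H(J)$, valid for any finite random variable $J$.

*The emission term.* As in [7], let the hidden chain be a deterministic cycle on $\kappa$ states with a uniform start. Draw the rows of $T$ independently from the prior of Lemma 8, with $D=\ell$ and $q=\lfloor n/\kappa\rfloor\ge n/(2\kappa)$. Given $Z_1$, the data contain $q$ samples from each row, at known positions. Therefore
$$I(\theta;X^n)\ge c\kappa\,\Phi\big(\ell,n/(2\kappa)\big)-\log\kappa\ge\frac c2\Phi(k\ell,n)-\log(n+1).$$

*The transition term.* If $k\le12\ell$, then $\Phi(k^2,m)\le12\,\Phi(k\ell,n)$ and we are done. Otherwise put
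$$K=\lfloor\kappa/6\rfloor,\qquad h=\lceil\log_\ell K\rceil.$$
Then $K\ge\max\{2\ell,k/12\}$ and $h\le\min\{K,2\log_\ell k\}$.

Let $\mathcal W$ consist of the first $K$ words of $[\ell]^h$ in lexicographic order. The number of nonempty prefixes of these words is
$$\sum_{i=1}^h\lceil K/\ell^{h-i}\rceil\le2K+h\le3K.$$

Let $w$ be a positive distribution on $\mathcal W\times\mathcal W$. We build an HMM that emits independent blocks
$$a_1\cdots a_h\,b_h\cdots b_1,\qquad(a,b)\sim w.$$
It has two states, $(\downarrow,v)$ and $(\uparrow,v)$, for each nonempty prefix $v$. Both emit the last letter of $v$. The transitions are as follows.

- From $(\downarrow,v)$ with $|v|<h$, move to $(\downarrow,vy)$ with the conditional probability, under $w$, that $a$ begins with $vy$ given that it begins with $v$.
- From $(\downarrow,a)$ with $|a|=h$, move to $(\uparrow,b)$ with probability $w(b\mid a)$.
- From $(\uparrow,v)$ with $|v|>1$, delete the last letter of $v$.
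- From $(\uparrow,v)$ with $|v|=1$, move to $(\downarrow,y)$ with probability $w(a_1=y)$.

This uses at most $6K\le\kappa$ states. The chain is stationary if time 1 is placed at a uniformly random position $J\in[2h]$ of a block.

Given $J$, the data contain at least $q=\lfloor n/(2h)\rfloor-1$ complete blocks, at known positions. Since $n\ge\kappa\ge6h$, we have $q\ge n/(6h)\ge m/12$. Draw $w$ from the prior of Lemma 8 with $D=K^2$. Then
$$I(w;X^n)\ge c\,\Phi(K^2,q)-\log(2h)\ge\frac c{144}\Phi(k^2,m)-\log(n+1).\qquad∎$$

### 5.2 Prediction

We use the lazy-state construction of [6, 7]. The proof of (11) is a direct entropy computation that applies to every prior and every $\ell\ge2$. Inequality (12), and the idea of its proof, are from [7].

**Lemma 10.** *For $n\ge1$ and $k,\ell\ge2$,*

$$(n+1)\,\mathrm{Risk}(n,k,\ell)\ge\frac1{2e}\mathrm{Red}(n,k-1,\ell)-\log\big(2e(n+1)k\big),\tag{11}$$

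$$n\,\mathrm{Risk}(n,k,\ell)\gtrsim\log(n+1).\tag{12}$$

*Proof.* Fix a prior on models $\theta=(\pi,M,T)$ with $k-1$ states. Denote their output by $(Y_t)$, and put $\rho=\mathbb E\rho_\theta$ and $\varepsilon=1/(n+1)$.

Add a state $*$ that always emits the symbol 1. From $*$, stay with probability $1-\varepsilon$, and otherwise move to a state drawn from $\pi$. From any other state, move to $*$ with probability $\varepsilon$, and otherwise follow $M$. Start from the stationary distribution $\frac12\delta_*+\frac12\pi$, and call the new output $(X_t)$.

The indicators $S_t=\mathbf 1\{Z_t\ne*\}$ form a stationary symmetric two-state chain with flip probability $\varepsilon$, independent of $\theta$. Write $S=(S_1,\dots,S_{n+1})$. Given $\theta$ and $S$, the outputs on the maximal runs of ones in $S$ are independent copies of initial segments of $Y$.

*Proof of (11).* If $s\in\{0,1\}^{n+1}$ ends in 1, then Lemma 3(a) gives
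$$H(X_{n+1}\mid X^n,S=s)\ge H(X_{n+1}\mid X^n,\theta,S=s)\ge\rho.$$
For $s=0^{n+1-j}1^j$ with $1\le j\le n$, the left side equals $H(Y_j\mid Y^{j-1})$, computed under the mixture over $\theta$. Each of these $n$ sequences has probability
$$\tfrac12\varepsilon(1-\varepsilon)^{n-1}\ge\frac1{2e(n+1)}.$$
Since $\mathbb P(S_{n+1}=1)=1/2$ and $H(Y^n\mid\theta)\ge n\rho$, we obtain

$$H(X_{n+1}\mid X^n)\ge\frac\rho2+\frac{H(Y^n)-n\rho}{2e(n+1)}\ge\frac\rho2+\frac{I(\theta;Y^n)}{2e(n+1)}.\tag{13}$$

Next we bound the entropy given $\theta$. The expected number of ones in $S$ is $(n+1)/2$, and the expected number of runs of ones is $(1+n\varepsilon)/2\le1$. Also
$$H(S)\le\log2+n\varepsilon\log(e/\varepsilon)\le\log(2e(n+1)).$$
Apply Lemma 3(a) first to $X$ and then to each run:
$$
\begin{aligned}
(n+1)H(X_{n+1}\mid X^n,\theta)&\le H(X^{n+1}\mid\theta)\le H(S)+H(X^{n+1}\mid S,\theta)\\
&\le\log(2e(n+1))+\frac{n+1}2\rho+\log k.
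\end{aligned}
$$
Combine this with (4) and (13), and take the supremum over priors using (3). This proves (11).

*Proof of (12).* Use the same construction with a one-state inner model that emits 2 with probability $w$ and 1 otherwise. Let $w$ be uniform on $[0,1]$.

If $X_n=2$, the current state is not $*$. The true conditional probability of $X_{n+1}=2$ is then $(1-\varepsilon)w$. By Pinsker's inequality, any predictor has Bayes risk at least
$$2\,\mathbb E\Big[\mathbf 1\{X_n=2\}\big((1-\varepsilon)w-\widehat P(2\mid X^n)\big)^2\Big].$$

For $1\le j\le n$, the event $\{(S_1,\dots,S_n)=0^{n-j}1^j\}$ is independent of $w$ and has probability at least $1/(2e(n+1))$. On this event, the data amount to $j$ i.i.d. observations $Y^j$. The Bayes risk is therefore at least
$$\frac{(1-\varepsilon)^2}{e(n+1)}\sum_{j=1}^n\mathbb E\big[\mathbf 1\{Y_j=2\}\operatorname{Var}(w\mid Y^j)\big].$$
Under the uniform prior, $\mathbb E\operatorname{Var}(w\mid Y^j)=1/(6(j+2))$. By symmetry between the two symbols, the $j$th summand is $1/(12(j+2))$. Summing proves (12). ∎

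Proposition 9 gives
$$\mathrm{Reg}(n,k,\ell)\ge\mathrm{Red}(n,k,\ell)\ge\mathrm{Red}(n,k-1,\ell)\gtrsim\Psi.$$
Since $k\le n+1$, inequality (11) gives $n\,\mathrm{Risk}\ge c\Psi-C\log(n+1)$. Together with (12), this yields $n\,\mathrm{Risk}\gtrsim\Psi$. Theorem 1 is proved. ∎

## 6. Proof of Theorem 2

We no longer assume $k\le n+1$. Since $\gamma>0$, we have $\log k=o(n)$. The hypotheses of the theorem are unchanged when $n$ is replaced by $n\pm1$. By (5), it therefore suffices to prove the upper bound for $\mathrm{Red}$ and the lower bound for $\mathrm{Risk}$.

### 6.1 Upper bound

Mutual information is at most the logarithm of the rank of the joint probability matrix; see, for example, [9, Section 6.3]. We need an approximate version.

**Lemma 11.** *If every $P^n_\theta$ lies within distance $\eta$ of a subspace $V$ of dimension $N$, then*
$$\mathrm{Red}(n,k,\ell)\le\log\big(2N+2\eta^2\ell^n\big).$$

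*Proof.* Let $\mu$ be a finitely supported prior. For $\theta$ in its support and $x\in[\ell]^n$, put
$$R(x)=\ell^{-n}+\sum_{\theta'}\mu(\theta')P_{\theta'}^n(x),\qquad A_{\theta x}=\frac{\sqrt{\mu(\theta)}\,P_\theta^n(x)}{\sqrt{R(x)}}.$$
By Cauchy–Schwarz,
$$|f^\top Ag|\le\sum_{\theta,x}\mu(\theta)P_\theta^n(x)\frac{|f_\theta|}{\sqrt{\mu(\theta)}}\frac{|g_x|}{\sqrt{R(x)}}\le\|f\|\,\|g\|.$$
So every singular value of $A$ is at most 1.

In the numerator of $A$, replace each $P_\theta^n$ by its projection onto $V$. The resulting matrix has rank at most $N$, and its squared Frobenius distance from $A$ is at most $\eta^2\ell^n$. By the Eckart–Young theorem,
$$\|A\|_F^2\le N+\eta^2\ell^n.$$

Since $R/2$ is a probability distribution, Jensen's inequality gives
$$I(\theta;X^n)\le\sum_\theta\mu(\theta)\,\mathrm{KL}(P_\theta^n\|R/2)\le\log\big(2\|A\|_F^2\big).$$
Now apply (3). ∎

For $\gamma\le1$, the bound $\mathrm{Red}\le n\log\ell$ suffices. Let $\gamma>1$, and fix $0<\beta<\min\{1,\gamma-1\}$. For large $k$,
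$$m\log k=n\log\ell,\qquad m=k^{\gamma+o(1)},\qquad m=o(n).$$
Apply Proposition 5 with $\delta=k^{-\beta/2}$ and $d=\lceil m\rceil$.

The first two terms in (6) total $k^{1+\beta+o(1)}=o(n)$. Since $p=k^{2+o(1)}$, inequality (2) gives
$$\log\dim V\le o(n)+(d+1)\Big(1+\log\Big(1+\frac p{d+1}\Big)\Big)=\big((2-\gamma)_++o(1)\big)\,n\log\ell.$$

Since $d=o(n)$, we have $\log\binom{2n}d=o(n)$. Thus $\eta=\binom{2n}d\delta^d$ satisfies
$$\log(\eta^2\ell^n)\le o(n)-\beta m\log k+n\log\ell=(1-\beta+o(1))\,n\log\ell.$$

By Lemma 11,
$$\limsup\frac{\mathrm{Red}}{n\log\ell}\le\max\{(2-\gamma)_+,\,1-\beta\}.$$
Letting $\beta$ increase to $\min\{1,\gamma-1\}$ gives the bound $(2-\gamma)_+$.

### 6.2 Lower bound

We may assume $\gamma<2$. Let $h$ be the largest integer with $h^2\ell^h\le k$, and put
$$K=\ell^h,\qquad L=\lceil h^2n/K\rceil.$$
Since $\log\ell=o(\log k)$, we have $h\to\infty$. Also $h\le\log_2k$ and $K\le k<(h+1)^2\ell K$. Hence $\log K\sim\log k$, and

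$$\frac{\log L}{h\log\ell}=\frac{\log L}{\log K}\longrightarrow(\gamma-1)_+.\tag{14}$$

**The prior.** Draw tables $f_1,\dots,f_{h-1}:[\ell]^h\times[L]\to[\ell]^h$, with all entries independent and uniform. Given the tables, the source emits independent blocks. Each block consists of $h$ words $V_1,\dots,V_h\in[\ell]^h$. The word $V_1$ is uniform, and
$$V_{r+1}=f_r(V_r,A_r),$$
where the labels $A_r$ are independent and uniform on $[L]$.

This is an HMM $\theta$ with $h^2K\le k$ states. The state $(r,v,i)$ means that the source is emitting letter $i$ of the word $V_r=v$. We make it stationary by placing time 1 at a uniformly random position $J$ of a block.

**Entropy given the model.** The transition is random only at the end of a word. At $h-1$ of the $h^2$ positions of a block there are at most $L$ successors, and at one position there are $K$. The output is a function of the state, so
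$$\rho_\theta\le H_\theta(Z_2\mid Z_1)\le\frac{\log K+(h-1)\log L}{h^2}.$$
By Lemma 3(a),

$$H(X_{n+1}\mid X^n,\theta)\le\frac{\log\ell+\log L}h+\frac{\log k}{n+1}.\tag{15}$$

**Entropy under the mixture.** Condition on $J$. Suppose time $n+1$ is letter $i$ of the word $V_s$ in its block, which we call the current block. At most $n$ earlier blocks meet the times $1,\dots,n$. Condition also on all their words and labels. The table entries that they did not use remain independent and uniform.

Call the look-up $(V_r,A_r)$ of the current block *old* if one of these earlier blocks used the same entry of $f_r$. Given that look-ups $1,\dots,r-1$ are not old, the pair $(V_r,A_r)$ is uniform on $[\ell]^h\times[L]$. It is then old with probability at most $n/(KL)\le h^{-2}$. So the event $E$ that none of the first $s-1$ look-ups is old has probability at least $1-1/h$.

Let $\mathcal F$ be generated by $J$, the words and labels of the earlier blocks, the pairs $(V_r,A_r)$ with $r<s$, and the first $i-1$ letters of $V_s$. Both $X^n$ and $E$ are $\mathcal F$-measurable. On $E$, the word $V_s$ is either the uniform first word or a previously unused table entry. Hence, on $E$, the symbol $X_{n+1}$ is uniform given $\mathcal F$. Therefore

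$$H(X_{n+1}\mid X^n)\ge H(X_{n+1}\mid\mathcal F)\ge(1-1/h)\log\ell.\tag{16}$$

Combining (4) with (14)–(16) gives
$$\frac{\mathrm{Risk}(n,k,\ell)}{\log\ell}\ge1-\frac2h-\frac{\log L}{\log K}-o(1)\longrightarrow1-(\gamma-1)_+=\min\{1,2-\gamma\}.$$
Theorem 2 is proved. ∎
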